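\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,enumitem}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{design}{Design}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Exactness of real PhaseLift under measurement removals:\\ Sharp thresholds and geometric consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A convex relaxation is most useful when it needs little more data than the problem it replaces. Every signal in $\R^d$ is determined up to sign by $2d-1$ suitable intensity measurements, but existing guarantees for the semidefinite relaxation PhaseLift require about $3d$ or more. We determine the exact number of measurements that PhaseLift needs, allowing any $k$ of them to be removed. We prove three results. (1) With trace minimization, the minimum is $2d-1+k$, the same as for injectivity. (2) Without the trace objective, the minimum is $2d+k$ for every $d\ge3$. Both minima are attained by explicit designs, whose noise amplification is at most $e^{O(d)}$ when $k=O(d)$. (3) Any $2m+1$ points in $\R^m$, $m\ge2$, lie on a convex quadric, and an open set of configurations of $2m+2$ points do not. This strengthens a theorem of Larman and gives the exact answer to the analogue of McMullen's problem for quadrics.
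\end{abstract}

\section{Introduction}

In phase retrieval, one reconstructs a signal $x$ from intensities $|\langle a_j,x\rangle|^2$. The problem is nonconvex, and a standard remedy is PhaseLift \cite{CSV}. The intensities are linear in the matrix $xx^\top$, so one searches for a positive semidefinite matrix of least trace that fits them. Often the data fit only one positive semidefinite matrix, and the objective can then be dropped \cite{CL,DH}. Both programs search a much larger set than the rank-one matrices, and this may cost additional measurements.

For real signals, the benchmark is known exactly. Injectivity up to sign requires $2d-1$ vectors, and $2d-1$ vectors in general position suffice \cite{BCE}. The known guarantees for PhaseLift fall short of this by a constant factor. Cand\`es and Li \cite{CL} recover all signals from $Cd$ Gaussian vectors, for a large constant $C$. Over $\mathbb{C}^d$, Chen et al.\ \cite{Chen} showed that $5d-7$ observables single out every pure state among all states. They left the optimal number open, and expected it to exceed the number needed for injectivity. Building on their construction, Kech \cite{Kech} gave $5d-6$ complex vectors for which PhaseLift recovers every signal. On real signals these reduce to $3d-3$ distinct quadratic measurements, the smallest count that we know of. Kech also proved stability to noise, but left open how to estimate the constant.

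Two questions therefore arise. How many measurements does PhaseLift need in order to recover every signal, and does the trace objective change the answer? Can the minimum be attained with a quantitative error bound, even when an adversary removes some measurements? We answer both for real signals and real measurement vectors.

\paragraph{Contributions.}
We first construct $n$ vectors in $\R^d$ such that trace minimization recovers every signal from \emph{any} $2d-1$ of them. Thus convex relaxation costs no measurements at all. Under noise of size $\eta$, the error is at most $(Cn/d)^{2d}\eta$. The vectors evaluate polynomials at real points, and the coordinates are chosen so that the trace contains a kinetic energy. Among positive semidefinite matrices that fit the data, this energy is least at the rank-one matrix.

Next, we drop the objective. We prove that for $d\ge3$, no choice of $2d-1$ vectors recovers every signal. The obstruction is a sign condition on the three sides of a triangle. We then show that one more measurement suffices. After a small perturbation of the first design, any $2d$ measurements reveal a kinetic energy through a divided difference. Table~\ref{tab} summarizes the resulting regimes.

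These thresholds have a geometric meaning. McMullen asked how many points in general position in $\R^m$ can always be mapped projectively onto the vertices of a convex polytope. Larman \cite{Larman} proved that $2m+1$ points can, and this is conjectured to be optimal. We prove that $2m+1$ is the exact answer when polytopes are replaced by convex quadrics.

Several ingredients come from earlier work. The description of exact recovery by the number of negative eigenvalues of matrices in the null space appears in \cite{Chen,Kech}. Polynomial evaluations were used for phase retrieval in \cite{BH}. The pointwise inequality behind our energy bound is the Hoffmann-Ostenhof inequality \cite{HO}. Our proofs require a quantitative form of its equality case for polynomials.

Our results concern designed measurements of real signals. They do not determine the thresholds for Gaussian vectors, and they do not settle McMullen's original problem.

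\begin{table}[t]
\centering
\caption{Existence of $n$ vectors in $\R^d$, $d\ge3$, that recover every signal after any $k$ removals. The first row follows from \cite{BCE}. The other two are proved here.}
\label{tab}
\begin{tabular}{lccc}
\toprule
 & $n-k\le 2d-2$ & $n-k=2d-1$ & $n-k\ge 2d$\\
\midrule
Injectivity & $\times$ & \checkmark & \checkmark\\
Trace minimization & $\times$ & \checkmark & \checkmark\\
Feasibility & $\times$ & $\times$ & \checkmark\\
\bottomrule
\end{tabular}
\end{table}

\section{Problem Setting}

Let $d\ge2$ and $a_1,\dots,a_n\in\R^d$. An unknown $x\in\R^d$ produces the data
\[
b_j=\langle a_j,x\rangle^2+e_j,\qquad |e_j|\le\eta .
\]
Only the measurements in a known set $\cS\subseteq[n]$ remain available. The matrices consistent with them form the set
\[
\cF_\cS\coloneqq\big\{X\succeq0:\ |a_j^\top Xa_j-b_j|\le\eta\ \text{ for all } j\in\cS\big\}.
\]
\emph{Trace minimization} returns an element of $\cF_\cS$ of least trace. The \emph{feasibility program} returns an arbitrary element of $\cF_\cS$.

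We call the vectors \emph{$k$-exact} for a program if, when $\eta=0$, its only solution is $xx^\top$, for every $x\in\R^d$ and every $\cS$ with $|\cS|\ge n-k$. Let $N_{\rm tr}(d,k)$ and $N_{\rm feas}(d,k)$ be the least $n$ for which $k$-exact vectors exist for the two programs.

To describe our designs, identify $\R^d$ isometrically with the space of real polynomials of degree less than $d$, equipped with the inner product
\begin{equation}\label{eq:ip}
\langle f,g\rangle\coloneqq\int_{-1}^1(fg+f'g')\,ds .
\end{equation}
Coordinates are obtained by applying the Gram--Schmidt procedure to the monomials. A vector can then be specified by its inner products with all polynomials. Both designs use the nodes $t_j\coloneqq2+j/n$, $j\in[n]$.

\begin{design}\label{des1}
Let $a_j=v_j$, where $\langle v_j,f\rangle\coloneqq f(t_j)$.
\end{design}

\begin{design}\label{des2}
For $\varepsilon>0$, let $a_j=v_j+\varepsilon w_j$, where
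\[
\langle w_j,f\rangle\coloneqq\int_{-1}^1\frac{f'(s)}{(t_j-s)^2}\,ds .
\]
\end{design}

\begin{remark}\label{rem:null}
A symmetric matrix has the form $X-xx^\top$ with $X\succeq0$ if and only if it has at most one negative eigenvalue. Hence vectors are $0$-exact for feasibility if and only if no nonzero such matrix $H$ satisfies $a_j^\top Ha_j=0$ for all $j$; see \cite{Chen,Kech}. This property is preserved by invertible linear maps of $\R^d$.
\end{remark}

\paragraph{Definitions and Notations.}
We write $\|f\|$ for the Euclidean norm, which for polynomials is the norm given by \eqref{eq:ip}. We write $\|f\|_\infty$ for the maximum of $|f|$ on $[-1,1]$, and integrals without limits are over this interval. The nuclear norm of a matrix is $\|H\|_*$, and $[t]_+\coloneqq\max(t,0)$. Eigenvalues are counted with multiplicity. Vectors in $\R^d$ are in \emph{general position} if any $d$ of them are linearly independent.

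\section{Theoretical Results}

We treat trace minimization in Section~\ref{sec:tr} and feasibility in Section~\ref{sec:feas}. In both,
\[
\kappa\coloneqq(C_0\,n/d)^{2d},
\]
where $C_0$ is a sufficiently large absolute constant. The proofs of the theorems appear in the appendices.

\subsection{Guarantees for Trace Minimization}\label{sec:tr}

\begin{theorem}\label{thm:tr}
For all $d\ge2$ and $k\ge0$, we have $N_{\rm tr}(d,k)=2d-1+k$.
\end{theorem}

The lower bound holds for every recovery method. The upper bound is the noiseless case of the following inequality.

\begin{theorem}\label{thm:trstab}
Consider Design~\ref{des1}, and let $|\cS|\ge2d-1$. For all $x\in\R^d$ and $X\succeq0$,
\begin{equation}\label{eq:trstab}
\|X-xx^\top\|_*\le\kappa\Big(\max_{j\in\cS}\big|a_j^\top Xa_j-\langle a_j,x\rangle^2\big|+\big[\tr X-\|x\|^2\big]_+\Big).
\end{equation}
In particular, every trace minimizer $\widehat X_\cS$ over $\cF_\cS$ satisfies $\|\widehat X_\cS-xx^\top\|_*\le2\kappa\eta$.
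\end{theorem}

The bound holds for all signals and all subsets at once. Neither the vectors nor the objective depend on which measurements are removed.

\begin{remark}
For $n=2d-1$, we have $\kappa=e^{O(d)}$. Normalizing the vectors changes only $C_0$, since $\|v_j\|\le2\cdot7^d$ by Lemma~\ref{lem:classical}. Exponential growth is expected at this number of measurements. Balan and Wang \cite{BW} conjectured that all frames of $2d-1$ vectors are exponentially unstable, whatever the recovery method, and Shmalo \cite{Shmalo} proved this for Gaussian frames.
\end{remark}

\subsection{Results for the Feasibility Program}\label{sec:feas}

With one more measurement, the trace term in \eqref{eq:trstab} can be removed.

\begin{theorem}\label{thm:feas}
Consider Design~\ref{des2} with $0<\varepsilon\le1/\kappa$, and let $|\cS|\ge2d$. For all $x\in\R^d$ and $X\succeq0$,
\begin{equation}\label{eq:feas}
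\|X-xx^\top\|_*\le\frac{\kappa}{\varepsilon}\,\max_{j\in\cS}\big|a_j^\top Xa_j-\langle a_j,x\rangle^2\big| .
\end{equation}
In particular, for $\varepsilon=1/\kappa$, every $X\in\cF_\cS$ satisfies $\|X-xx^\top\|_*\le2\kappa^2\eta$.
\end{theorem}

The next theorem shows that the extra measurement is needed by every design.

\begin{theorem}\label{thm:lower}
Let $d\ge3$, and let $a_1,\dots,a_{2d-1}\in\R^d$ be arbitrary. There exist $x\in\R^d$ and $X\succeq0$ of rank at most two such that $X\ne xx^\top$ and
\[
a_j^\top Xa_j=\langle a_j,x\rangle^2\qquad\text{for all }j.
\]
\end{theorem}

Together, Theorems~\ref{thm:feas} and~\ref{thm:lower} give the exact threshold.

\begin{corollary}
For all $d\ge3$ and $k\ge0$, we have $N_{\rm feas}(d,k)=2d+k$.
\end{corollary}

The case $d=2$ is exceptional, because three vectors in general position determine every symmetric $2\times2$ matrix.

\begin{remark}
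For a tight frame with no noise and no removals, the data determine the trace, so the two programs coincide. By Remark~\ref{rem:null}, Design~\ref{des2} can be made tight without losing exactness. Hence, for $d\ge3$, the smallest tight frame that is $0$-exact for trace minimization has exactly $2d$ vectors.
\end{remark}

\begin{remark}
Theorem~\ref{thm:lower} is specific to intensities. For even $d$, there are $2d-1$ general quadratic measurements for which feasibility is exact. Identify $\R^d$ with the complex polynomials $f$ of degree less than $d/2$. Measure the $d-1$ complex coefficients of $f^2$, as in the constructions for injectivity based on polynomial multiplication \cite{WX}. Measure also the integral of $|f|^2$ over the unit disc. Suppose $\sum_iq_iq_i^\top$ and $pp^\top$ give the same data. Then $\sum_iq_i^2=p^2$, and equality of the integrals forces $\sum_i|q_i|^2=|p|^2$ on the disc. If $p=0$, all $q_i$ vanish. Otherwise each $q_i/p$ is real on an open set, hence a real constant, and $\sum_iq_iq_i^\top=pp^\top$.
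\end{remark}

\section{Points on Convex Quadrics}

Let $\nu(m)$ be the largest $n$ such that any $n$ points in general position in $\R^m$ can be mapped onto the vertices of a convex polytope by a projective transformation that sends none of them to infinity. Determining $\nu(m)$ is McMullen's problem. The known bounds are
\[
2m+1\le\nu(m)<2m+\lceil(m+1)/2\rceil,
\]
due to Larman \cite{Larman} and Ram\'irez Alfons\'in \cite{RA}. The lower bound is attained for $m=2,3,4$ \cite{Larman,FLS}.

We consider the same question for quadrics. Represent a point $p\in\R^m$ by $a=(p,1)\in\R^{m+1}$. A \emph{convex quadric} is a set $\{a^\top Ha=0\}$, where $H\ne0$ has at most one negative eigenvalue. When $H$ is invertible and the quadric is nonempty, it is a projective image of a sphere. Degenerate quadrics, such as cones, are also allowed.

\begin{theorem}\label{thm:quadric}
Let $m\ge2$.
\begin{enumerate}[label=(\roman*)]
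\item Any $2m+1$ points in $\R^m$ lie on a convex quadric.
\item Almost every configuration of $2m+1$ points can be mapped projectively into the unit sphere.
\item There is a nonempty open set of configurations of $2m+2$ points that lie on no convex quadric.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) implies Larman's bound. For points in general position, $H$ must be indefinite. After changing signs, the vectors $a_j$ therefore lie on the boundary of a closed convex cone other than $\R^{m+1}$. Suppose that some $a_j$, or the origin, were a nontrivial nonnegative combination of other vectors $a_i$. The vectors used would lie in a supporting hyperplane, yet by general position they span $\R^{m+1}$. So the $a_j$ generate distinct extreme rays of a pointed cone, and a cross-section of it is the required polytope. Part (iii) shows that no argument through quadrics can give more. It gives no upper bound on $\nu(m)$, because points in convex position need not lie on a convex quadric.
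\end{remark}

\appendix

\section{Proof of Theorems \ref{thm:tr}--\ref{thm:feas}}

In this appendix, $C\ge1$ is an absolute constant that may change at each occurrence. Powers of $d$ are absorbed into $C^d$.

For a symmetric matrix $H=\sum_i\lambda_if_if_i^\top$ and a weight $\mu$ on $[-1,1]$, define the \emph{density} and the \emph{kinetic energy}
\[
\rho_H(t)\coloneqq\sum_i\lambda_if_i(t)^2,\qquad K_\mu(H)\coloneqq\sum_i\lambda_i\int\mu\,(f_i')^2 .
\]
Each is the trace of $H$ against a fixed matrix, so it is linear in $H$ and independent of the representation. The polynomial $\rho_H$ has degree at most $2d-2$, and
\begin{equation}\label{eq:basic}
v_j^\top Hv_j=\rho_H(t_j),\qquad \tr H=\int\rho_H+K_1(H).
\end{equation}

\subsection{Auxiliary Lemmas}

\begin{lemma}[Classical inequalities; see \cite{BE}]\label{lem:classical}
Let $f$ be a real polynomial of degree at most $m$, where $m\ge1$.
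\begin{enumerate}[label=(\roman*)]
\item (Markov) $\|f'\|_\infty\le m^2\|f\|_\infty$.
\item (Bernstein) $|f(z)|\le7^m\|f\|_\infty$ for complex $z$ with $|z|\le3$.
\item (Mahler) The measure $M(f)\coloneqq\exp\int_0^1\log|f(e^{2\pi i\theta})|\,d\theta$ is multiplicative, and satisfies $M(f)\le\max_{|z|\le1}|f(z)|\le2^mM(f)$.
\end{enumerate}
\end{lemma}

By (i), $|f|\ge\|f\|_\infty/2$ on a subinterval of length $1/(2m^2)$. Hence
\begin{equation}\label{eq:nik}
\|f\|_\infty^2\le8m^2\int f^2 .
\end{equation}
For $\deg f<d$, the bound $f(t)^2\le\frac12\int f^2+2\int|ff'|$ and (i) give
\begin{equation}\label{eq:norms}
\tfrac12\|f\|_\infty\le\|f\|\le2d^2\|f\|_\infty .
\end{equation}

\begin{lemma}\label{lem:prod}
Let $f,g$ be real polynomials of degree less than $d$. Then $\|f\|\,\|g\|\le C^d\|fg\|_\infty$. If also $\langle f,g\rangle=0$, then
\[
\|f\|^2\|g\|^2\le C^d\int(f'g-fg')^2 .
\]
\end{lemma}

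\begin{proof}
By Lemma~\ref{lem:classical},
\[
\|f\|_\infty\|g\|_\infty\le4^dM(fg)\le4^d7^{2d}\|fg\|_\infty .
\]
The first claim follows from \eqref{eq:norms}.

For the second, we find a circle on which $g$ is not small, as in Cartan's lemma. Assume $g\ne0$ and write $g(z)=\gamma\prod_i(z-z_i)$. Set $G\coloneqq|\gamma|\prod_i(2+|z_i|)$, so that $|g(z)|\le G$ for $|z|\le2$. For every $a\ge0$,
\[
\int_1^2\log\frac{|r-a|}{2+a}\,dr\ge-4 .
\]
Indeed, for $a\le3$ the integral is at least $-1-\log2-\log5$, and for $a>3$ the fraction is at least $1/5$. Summing over the roots, we find $r\in[1,2]$ such that $|g|\ge e^{-4d}G$ on the circle $|z|=r$.

Let $W\coloneqq f'g-fg'$. On this circle, Lemma~\ref{lem:classical}(ii) gives
\[
|(f/g)'|=|W|/|g|^2\le C^d\|W\|_\infty/G^2 .
\]
Put $\theta\coloneqq f(r)/g(r)\in\R$. Integrating along the circle and multiplying by $g$ yields $|f-\theta g|\le C^d\|W\|_\infty/G$ there. By the maximum principle, the same bound holds on $[-1,1]$. Orthogonality gives $\|f\|\le\|f-\theta g\|$, and $\|g\|_\infty\le G$. Thus \eqref{eq:norms} implies $\|f\|\,\|g\|\le C^d\|W\|_\infty$. The claim follows from \eqref{eq:nik}.
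\end{proof}

\begin{lemma}\label{lem:interp}
Let $T\subseteq[n]$ have size $m\in\{2d-1,2d\}$. Set $c_j\coloneqq\prod_{i\in T\setminus\{j\}}(t_j-t_i)^{-1}$ and $\Gamma\coloneqq(8en/d)^{2d}$. Then $\sum_{j\in T}|c_j|\le\Gamma$, and every polynomial $g$ of degree less than $m$ satisfies
\[
\|g\|_\infty\le\Gamma\max_{j\in T}|g(t_j)| .
\]
\end{lemma}

\begin{proof}
Distinct nodes differ by at least $1/n$. So the $\ell$th smallest element $j$ of $T$ has $|c_j|\le n^{m-1}/\big((\ell-1)!\,(m-\ell)!\big)$. Since $d\le m-1\le2d$,
\[
\sum_{j\in T}|c_j|\le\frac{(2n)^{m-1}}{(m-1)!}\le\Big(\frac{2en}{d}\Big)^{2d}.
\]
The second claim follows from Lagrange interpolation, because $|s-t_i|\le4$ for $s\in[-1,1]$.
\end{proof}

The next lemma is the main estimate.

\begin{lemma}\label{lem:main}
Let $\mu$ be continuously differentiable on $[-1,1]$, with $16^{-d}\le\mu\le1$ and $|\mu'|\le2d$. If $H$ has at most one negative eigenvalue, then
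\[
\|H\|_*\le C^d\big(\|\rho_H\|_\infty+[K_\mu(H)]_+\big).
\]
\end{lemma}

\begin{proof}
Normalize $\|H\|_*=1$, and set $\delta\coloneqq\|\rho_H\|_\infty+[K_\mu(H)]_+$. We must show that $\delta\ge C^{-d}$, so we may assume $\delta\le1$. By the spectral theorem,
\[
H=\sum_{i=1}^dq_iq_i^\top-pp^\top,
\]
where $p,q_1,\dots,q_d$ are mutually orthogonal and some of them may be zero. Order them so that $\lambda_i\coloneqq\|q_i\|^2$ is nonincreasing, and let $\tau\coloneqq\sum_{i\ge2}\lambda_i$. Then $\|p\|^2+\lambda_1+\tau=1$.

We first prove that
\begin{equation}\label{eq:tau}
\tau^2\le C^d\sqrt\delta .
\end{equation}
This is trivial if all $q_i$ vanish. Otherwise, set $r\coloneqq(\sum_iq_i^2)^{1/2}$ and $h\coloneqq|p|$. Both functions are Lipschitz, and $r$ has finitely many zeros. Since $r^2-h^2=\rho_H$, we have $|r-h|\le\sqrt\delta$ on $[-1,1]$. Also $r^2\le4$, by \eqref{eq:norms}.

Let $W_{il}\coloneqq q_i'q_l-q_iq_l'$. Lagrange's identity gives, almost everywhere,
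\[
\sum_i(q_i')^2=(r')^2+\frac1{r^2}\sum_{i<l}W_{il}^2 .
\]
Moreover, $(r')^2\ge(h')^2+2h'(r-h)'$ and $(h')^2=(p')^2$. Multiplying by $\mu$ and integrating yields
\begin{equation}\label{eq:energy}
\delta\ge K_\mu(H)\ge\frac{16^{-d}}4\sum_{i<l}\int W_{il}^2+2\int\mu h'(r-h)' .
\end{equation}

To bound the last integral, split $[-1,1]$ into at most $d$ intervals, on each of which $h=p$ or $h=-p$. By \eqref{eq:norms} and Markov's inequality, $\|p'\|_\infty\le2d^2$ and $\|p''\|_\infty\le2d^4$. Integrating by parts on each interval gives
\[
\Big|\int\mu h'(r-h)'\Big|\le\sqrt\delta\,\Big(2d\,\|p'\|_\infty+\int|(\mu p')'|\Big)\le16d^4\sqrt\delta .
\]
Thus \eqref{eq:energy} implies $\sum_{i<l}\int W_{il}^2\le C^d\sqrt\delta$. By Lemma~\ref{lem:prod}, $\sum_{i<l}\lambda_i\lambda_l\le C^d\sqrt\delta$. Since $\tau^2\le d\lambda_1\tau\le d\sum_{i<l}\lambda_i\lambda_l$, this proves \eqref{eq:tau}.

Next, orthogonality gives $\|q_1\pm p\|^2=1-\tau$. We also have $q_1^2-p^2=\rho_H-\sum_{i\ge2}q_i^2$. The first part of Lemma~\ref{lem:prod} therefore yields
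\[
1-\tau=\|q_1+p\|\,\|q_1-p\|\le C^d\|q_1^2-p^2\|_\infty\le C^d(\delta+4\tau).
\]
Together with \eqref{eq:tau}, this gives $1\le C^d\delta^{1/4}$, as required.
\end{proof}

\subsection{Proof of Theorems \ref{thm:tr} and \ref{thm:trstab}}

\begin{proof}[Proof of Theorem \ref{thm:trstab}]
Let $H\coloneqq X-xx^\top$, which has at most one negative eigenvalue. Apply Lemma~\ref{lem:interp} to $2d-1$ elements of $\cS$. By \eqref{eq:basic},
\[
\|\rho_H\|_\infty\le\Gamma\max_{j\in\cS}|v_j^\top Hv_j|,\qquad [K_1(H)]_+\le[\tr H]_++2\|\rho_H\|_\infty .
\]
Lemma~\ref{lem:main} with $\mu\equiv1$ now gives \eqref{eq:trstab}, provided that $C_0$ is large enough. For the last claim, note that $xx^\top\in\cF_\cS$. Hence $\tr\widehat X_\cS\le\|x\|^2$, and the measurements of the two matrices differ by at most $2\eta$ on $\cS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tr}]
Theorem~\ref{thm:trstab} with $\eta=0$ gives the upper bound. For the lower bound, we recall the argument of \cite{BCE}. If $|\cS|\le2d-2$, split $\cS$ into two parts of size at most $d-1$. Choose $y\ne0$ orthogonal to the vectors of the first part, and $u\ne0$ orthogonal to those of the second. The signals $y+u$ and $y-u$ give the same data on $\cS$, and they are not equal up to sign.
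\end{proof}

\subsection{Proof of Theorem \ref{thm:feas}}

\begin{proof}
We may assume that $|\cS|=2d$. Let $H\coloneqq X-xx^\top$ and
\begin{equation}\label{eq:expand}
m_j\coloneqq a_j^\top Ha_j=\rho_H(t_j)+2\varepsilon\,v_j^\top Hw_j+\varepsilon^2w_j^\top Hw_j .
\end{equation}
Set $E\coloneqq\max_{j\in\cS}|m_j|$. Lemma~\ref{lem:classical}(ii) and \eqref{eq:norms} give $\|v_j\|\le2\cdot7^d$. Since $t_j-s\ge1$ on $[-1,1]$, we also have $\|w_j\|\le\sqrt2$. As $\varepsilon\le1$, Lemma~\ref{lem:interp} and \eqref{eq:expand} imply
\begin{equation}\label{eq:rho}
\|\rho_H\|_\infty\le C^d\,\Gamma\big(E+\varepsilon\|H\|_*\big).
\end{equation}

We now extract a kinetic energy from the measurements. Define
\[
\mu(s)\coloneqq\prod_{j\in\cS}(s-t_j)^{-1}.
\]
There are $2d$ factors, and $1\le t_j-s\le4$ on $[-1,1]$. Hence $16^{-d}\le\mu\le1$ and $|\mu'|\le2d$ there. Let $c_j$ be as in Lemma~\ref{lem:interp}, with $T=\cS$. For $\deg f<d$, partial fractions give
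\[
(\mu f)(s)=\sum_{j\in\cS}\frac{c_jf(t_j)}{s-t_j},\qquad\text{so}\qquad(\mu f)'(s)=-\sum_{j\in\cS}\frac{c_jf(t_j)}{(t_j-s)^2}.
\]
Multiplying the second identity by $-f'$ and integrating yields
\[
\sum_{j\in\cS}c_j\langle v_j,f\rangle\langle w_j,f\rangle=-\int\mu\,(f')^2-\frac12\int\mu'\,(f^2)' .
\]
By linearity, $\sum_jc_j\,v_j^\top Hw_j=-K_\mu(H)-\frac12\int\mu'\rho_H'$.

The sum $\sum_jc_j\rho_H(t_j)$ is the coefficient of $t^{2d-1}$ in the interpolant of $\rho_H$ at the $2d$ nodes. It vanishes, because $\deg\rho_H\le2d-2$. Therefore \eqref{eq:expand} gives
\[
\sum_{j\in\cS}c_jm_j=-2\varepsilon K_\mu(H)-\varepsilon\int\mu'\rho_H'+\varepsilon^2\sum_{j\in\cS}c_j\,w_j^\top Hw_j .
\]
Using Lemma~\ref{lem:interp} and Markov's inequality, we obtain
\begin{equation}\label{eq:K}
|K_\mu(H)|\le\frac{\Gamma E}{2\varepsilon}+8d^3\|\rho_H\|_\infty+\Gamma\varepsilon\|H\|_* .
\end{equation}
Inserting \eqref{eq:rho} and \eqref{eq:K} into Lemma~\ref{lem:main} yields
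\[
\|H\|_*\le C^d\,\Gamma\big(E/\varepsilon+\varepsilon\|H\|_*\big).
\]
Choose $C_0$ so that $C^d\Gamma\le\kappa/2$. For $\varepsilon\le1/\kappa$, the last term contributes at most $\|H\|_*/2$, and \eqref{eq:feas} follows.
\end{proof}

\section{Proof of Theorems \ref{thm:lower} and \ref{thm:quadric}}

Write $\ell_j(y)\coloneqq\langle a_j,y\rangle$. A \emph{dependency} on an index set $R$ is a vector $\alpha\in\R^R$ with $\sum_{j\in R}\alpha_ja_j=0$.

\subsection{Proof of Theorem \ref{thm:lower}}

\begin{proof}
Suppose first that some $d$ of the vectors are linearly dependent. Choose $y\ne0$ orthogonal to them, and $u\ne0$ orthogonal to the other $d-1$. Then $x=y+u$ and $X=(y-u)(y-u)^\top$ have the required properties. From now on, assume general position.

Let $P$ be the three-dimensional orthogonal complement of $d-3$ of the vectors, and let $R$ index the remaining $d+2$. The forms $\ell_j$, $j\in R$, define great circles on the unit sphere of $P$, no three of which meet. Any three of them bound a triangle. If another circle meets this triangle, it separates one vertex from the other two, and so cuts off a smaller triangle. There are finitely many triangles, so one of them meets no further circle. Denote its vertices by $y_1,y_2,y_3$, and relabel its sides as $1,2,3\in R$. Changing the signs of the $a_j$, which does not affect the measurements, we may assume that
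\[
\ell_i(y_l)=0\ \ (i\ne l),\qquad \ell_l(y_l)>0,\qquad \ell_j(y_l)>0\ \ (j\in R\setminus\{1,2,3\}),
\]
for all $i,l\in\{1,2,3\}$.

The dependencies on $R$ form a two-dimensional space. Let $\alpha,\beta$ be a basis, and set $D_{ij}\coloneqq\alpha_i\beta_j-\alpha_j\beta_i$. By general position, a nonzero dependency has at most one zero coordinate in $R$. Hence $D_{ij}\ne0$ for $i\ne j$. By antisymmetry,
\[
(D_{12}D_{13})(D_{21}D_{23})(D_{31}D_{32})=-(D_{12}D_{13}D_{23})^2<0 .
\]
One of the three factors on the left is negative. After relabeling, $D_{31}D_{32}<0$. Let $B\coloneqq R\setminus\{3\}$ and $\omega_j\coloneqq D_{3j}$. Since $|B|=d+1$, the vector $\omega$ spans the dependencies on $B$.

For $0<t<1$, set $y(t)\coloneqq(1-t)y_1+ty_2$ and $z\coloneqq y_2-y_1$. Consider
\[
\varphi(t)\coloneqq\sum_{j\in B}\omega_j\frac{\ell_j(z)^2}{\ell_j(y(t))}.
\]
All denominators are positive. The terms with $j=1$ and $j=2$ equal $\omega_1\ell_1(y_1)/(1-t)$ and $\omega_2\ell_2(y_2)/t$, and the other terms are bounded. Since $\omega_1\omega_2<0$, the function $\varphi$ has a zero $t_0\in(0,1)$.

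Put $y\coloneqq y(t_0)$. The vector $\big(\ell_j(z)^2/\ell_j(y)\big)_{j\in B}$ is orthogonal to every dependency on $B$. Hence there is $u\in\R^d$ such that
\begin{equation}\label{eq:u}
\ell_j(y)\,\ell_j(u)=\ell_j(z)^2
\end{equation}
for all $j\in B$. For $j\notin B$ we have $\ell_j(y)=\ell_j(z)=0$, so \eqref{eq:u} holds for every $j$. Define
\[
x\coloneqq\tfrac12(y+u),\qquad X\coloneqq zz^\top+\tfrac14(y-u)(y-u)^\top .
\]
Then
\begin{equation}\label{eq:H}
H\coloneqq X-xx^\top=zz^\top-\tfrac12\big(yu^\top+uy^\top\big),
\end{equation}
and \eqref{eq:u} says that $a_j^\top Ha_j=0$ for all $j$. Finally, $y$ and $z$ are linearly independent, so the quadratic form of $H$ does not vanish identically on $y^\perp$. Thus $X\ne xx^\top$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:quadric}}

\begin{proof}
Let $d\coloneqq m+1$. Part (i) is Theorem~\ref{thm:lower} applied to the vectors $(p_j,1)$.

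For (iii), take Design~\ref{des2} with $n=2d$ and $\varepsilon=1/\kappa$. By \eqref{eq:feas} and Remark~\ref{rem:null}, every $H$ with at most one negative eigenvalue satisfies $\|H\|_*\le\kappa^2\max_j|a_j^\top Ha_j|$. This inequality persists, with a doubled constant, for all nearby vectors. Take those whose last coordinates are nonzero, and rescale these coordinates to one. This gives the required open set.

For (ii), it suffices to show that almost every tuple of $2d-1$ vectors lies on the quadric of a matrix with $d-1$ positive eigenvalues and one negative eigenvalue. Indeed, this property is invariant under rescaling of each vector. We assume general position and keep the notation of the preceding proof. Let $A$ be the complement of $B$, so that $|A|=d-2$. The vectors $y,z$ form a basis of $Q\coloneqq\{a_j:j\in A\}^\perp$.

First, $u\notin Q$. Otherwise, \eqref{eq:u} would give a nonzero binary quadratic form that vanishes at the pairs $(\ell_j(y),\ell_j(z))$, $j\in B$. This is impossible, since there are $d+1\ge4$ such pairs and any two are linearly independent. Hence the matrix $H$ in \eqref{eq:H} has two positive eigenvalues, one negative eigenvalue, and kernel $N\coloneqq\{y,z,u\}^\perp$.

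Second, outside a null set of tuples,
\begin{equation}\label{eq:generic}
\ell_j(u)\ne0\qquad\text{for all }j\in A .
\end{equation}
To see this, fix one of the finitely many possible sets $A$. Consider all solutions of \eqref{eq:u} in which $(y,z)$ is a basis of $Q$ and $\ell_j(y)\ne0$ on $B$. Replacing $z$ by $sz+s'y$ replaces $u$ by $s^2u+2ss'z+s'^2y$. So solvability depends only on the line spanned by $y$, and this line determines $u$ up to scaling and addition of elements of $Q$. Choose a basis $y_0,z_0$ of $Q$ with $\ell_j(z_0)\ne0$ on $B$. For $y=y_0+tz_0$, solvability means that
\[
\sum_{j\in B}\frac{\omega_j\,\ell_j(z_0)^2}{\ell_j(y_0)+t\,\ell_j(z_0)}=0 .
\]
This rational function has distinct simple poles, so it has finitely many zeros. Thus $u$ induces, up to scaling, one of finitely many nonzero linear forms on $Q^\perp$. These forms depend on $(a_j)_{j\in A}$ only through $Q$. After almost every change of the basis $(a_j)_{j\in A}$ of $Q^\perp$, none of the forms vanishes on a basis vector. Each such change acts on tuples by an invertible linear map, and the exceptional tuples form a semialgebraic set. By Fubini's theorem, this set is null.

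Now assume \eqref{eq:generic}. Let $L$ be the space of symmetric matrices $H'$ with $a_j^\top H'a_j=0$ for all $j$. We claim that some $H'\in L$ is positive definite on $N$. If not, the separation theorem gives a nonzero $Z\succeq0$ with range in $N$ that is orthogonal to $L$. Thus $Z=\sum_j\lambda_ja_ja_j^\top$ for some real $\lambda_j$. Since $Zy=Zz=0$, there are scalars $s,s'$ such that
\[
\lambda_j\ell_j(y)=s\,\omega_j,\qquad\lambda_j\ell_j(z)=s'\omega_j\qquad(j\in B).
\]
If $s\ne0$, then $\ell_j(z)=(s'/s)\ell_j(y)$ for all $j\in B$, which forces $z$ to be a multiple of $y$. Hence $s=0$, and $\lambda_j=0$ on $B$. Then $Zu=\sum_{j\in A}\lambda_j\ell_j(u)a_j=0$, so \eqref{eq:generic} gives $\lambda_j=0$ on $A$ as well. This contradicts $Z\ne0$ and proves the claim.

For small $\delta>0$, the Schur complement of $H+\delta H'$ on $N$ equals $\delta H'|_N+O(\delta^2)$, which is positive definite. Hence $H+\delta H'\in L$ has $d-1$ positive eigenvalues and one negative eigenvalue.
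\end{proof}

\end{document}
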